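\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{them}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{Que}[dfn]{Question}

\title{A short proof of the existence of a positive hyperbolic Reeb orbit in lens spaces of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L(p,q)$ be a lens space with $p\geq 3$ odd. T. Shibata proved that the simple Reeb orbits of a non-degenerate contact form on $L(p,q)$ cannot all be negative hyperbolic. We give a short proof whose only deep input is the rank of the embedded contact homology of $S^{3}$ in each degree. The point is that, modulo $p$, the ECH index of the lift of an orbit set is a quadratic function of the homology class of the orbit set, and so it misses a residue. We also record an independent short argument by contact homology, which applies to $S^{3}$ as well.
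\end{abstract}

\section{Introduction}

Let $Y$ be a closed connected three-manifold with a contact form $\lambda$. We orient $Y$ by $\lambda\wedge d\lambda$ and put $\xi=\mathrm{Ker}\lambda$. The equations $\lambda(X_{\lambda})=1$ and $i_{X_{\lambda}}d\lambda=0$ define the Reeb vector field $X_{\lambda}$. By an orbit we mean a periodic trajectory of $X_{\lambda}$, up to a shift of time. Each orbit is an iterate $\gamma^{k}$ of a unique embedded, or simple, orbit $\gamma$.

Linearizing the flow over the period of an orbit gives a symplectic automorphism of a contact plane, the return map. The form $\lambda$ is non-degenerate if $1$ is never an eigenvalue of a return map. An orbit of such a form is positive hyperbolic, negative hyperbolic or elliptic according as the eigenvalues are positive, negative or non-real.

Orbits always exist, by Taubes' solution of the three-dimensional Weinstein conjecture \cite{T1}, and one can ask which types must occur. Using embedded contact homology (ECH), D. Cristofaro-Gardiner, M. Hutchings and D. Pomerleano found a simple positive hyperbolic orbit for every non-degenerate form when $b_{1}(Y)>0$, and they raised the following question.

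\begin{Que}[\cite{CHP}]\label{question}
If $\lambda$ is non-degenerate and has no simple positive hyperbolic orbit, must $Y$ be $S^{3}$ or a lens space?
\end{Que}

The exceptions are needed because of irrational ellipsoids and their quotients, which have just two simple orbits, both elliptic. T. Shibata treated flows that have an elliptic orbit.

\begin{them}[\cite{S1}]\label{elliptic}
If $b_{1}(Y)=0$, a non-degenerate contact form on $Y$ with an elliptic orbit and with infinitely many simple orbits has a simple positive hyperbolic orbit.
\end{them}

This leaves the flows with only negative hyperbolic simple orbits. Our purpose is to give a short proof of the main theorem of \cite{S2}, which excludes them on lens spaces of odd order.

\begin{them}[\cite{S2}]\label{main}
Let $p\geq 3$ be odd. Every non-degenerate contact form on $L(p,q)$ has a simple orbit which is not negative hyperbolic.
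\end{them}

There is no assumption on the contact structure. Theorems \ref{elliptic} and \ref{main} together give the following.

\begin{cor}[\cite{S2}]\label{lenscor}
Let $p\geq 3$ be odd. A non-degenerate contact form on $L(p,q)$ with infinitely many simple orbits has a simple positive hyperbolic orbit.
\end{cor}

Our proof begins as the one in \cite{S2} does. We lift to $S^{3}$, where the ECH differential vanishes and every generator is invariant under the deck group, and we consider the ECH index modulo $p$. From there, \cite{S2} reduces to prime $p$, orders the generators on $S^{3}$ and on $L(p,q)$ by action using the $U$-map, shows that the index induces a group isomorphism $H_{1}(L(p,q))\to\mathbb{Z}/p\mathbb{Z}$, and contradicts this by a compactness argument for holomorphic curves. We replace all of these steps by one topological identity, Lemma \ref{quadratic}, which computes the index modulo $p$ from the linking form.

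Question \ref{question} has since been answered. M. Asaoka and Shibata \cite{AS} treated strongly non-degenerate flows, and Shibata \cite{S4} extended Theorem \ref{main} to all $Y$ with $b_{1}(Y)=0$. The latter proof uses the Weyl law for ECH, the index $J_{0}$ and an analysis of the breaking of genus zero $U$-curves. We use none of these, and we do not recover that generality. The case of the sphere, which was first studied in \cite{S3} under an index condition, does have a short proof, and we include it at the end.

\begin{them}[\cite{S4}]\label{sphere}
Every non-degenerate contact form on $S^{3}$ has a simple orbit which is not negative hyperbolic.
\end{them}

By Lemma \ref{lift}, this yields a second, independent proof of Theorem \ref{main}. Together with Theorem \ref{elliptic}, it also shows that Corollary \ref{lenscor} holds for $S^{3}$, without the finite free group action assumed in \cite{S2}.

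Our proof of Theorem \ref{sphere} uses contact homology instead of ECH, and its ingredients are not new. Bourgeois, Cieliebak and Ekholm \cite{BCE} characterized the tight forms on $S^{3}$ with vanishing contact homology differential (see also G\"urel \cite{G}), and the idea of comparing indices of iterates with those of an ellipsoid is theirs. The overtwisted case can also be deduced from the unknotted orbit of index $2$ found by Hofer, Wysocki and Zehnder \cite{HWZ} (see also \cite{CW}). We only observe that a single parity argument deals with both cases.

\section{Preliminaries}

Let $\gamma$ be a simple orbit and $\tau$ a symplectic trivialization of $\xi$ along $\gamma$. We write $\mu_{\tau}(\gamma^{k})$ for the Conley--Zehnder index of $\gamma^{k}$ in the trivialization induced by $\tau$. If $\gamma$ is negative hyperbolic, then by \cite[\S2.3]{H2}
\begin{equation}\label{iterate}
\mu_{\tau}(\gamma)\ \text{is odd},\qquad \mu_{\tau}(\gamma^{k})=k\mu_{\tau}(\gamma)\quad\text{for all }k\geq 1.
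\end{equation}

We need ECH only on $S^{3}$, and only when all orbits are hyperbolic. The general definitions \cite{H1,H2,H3} then take the following form.

\begin{dfn}
Suppose that all orbits of $(Y,\lambda)$ are hyperbolic. An admissible orbit set is a finite, possibly empty, set of simple orbits. We regard it as a link in $Y$, oriented by the flow.
\end{dfn}

\begin{dfn}[{\cite[\S2]{H2}}]\label{indexdef}
Let $\beta$ be an admissible orbit set in $(S^{3},\lambda)$. Choose a Seifert surface $\Sigma$ for $\beta$ and a symplectic trivialization $\tau$ of $\xi$ along $\beta$. The ECH index of $\beta$, relative to the empty set, is
\begin{equation}\label{index}
I(\beta)=c_{\tau}(\beta)+Q_{\tau}(\beta)+\sum_{\gamma\in\beta}\mu_{\tau}(\gamma).
\end{equation}
Here $c_{\tau}(\beta)$ is the signed count of zeros of a generic section of $\xi|_{\Sigma}$ which is a non-zero constant along $\beta$ with respect to $\tau$. The term $Q_{\tau}(\beta)=\Sigma\cdot\beta^{\tau}$ is the linking number of $\beta$ with its push-off $\beta^{\tau}$ in a $\tau$-constant direction. The integer $I(\beta)$ does not depend on the choices.
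\end{dfn}

In \cite[\S2.7]{H2}, $Q_{\tau}$ is the number of interior intersections of two surfaces in $[-1,1]\times S^{3}$ bounded by $\{1\}\times\beta$, minus a correction at the boundary. We may choose the surfaces so that their slices near the boundary are $\beta$ and $\beta^{\tau}$. The correction is then zero, and the intersection number is the linking number above.

The complex defining ECH is the $\mathbb{Z}/2\mathbb{Z}$-vector space with the admissible orbit sets as a basis. It is graded by $I$, and its differential has degree $-1$. We use two further facts about it.

\begin{them}\label{ech}
In the setting of Definition \ref{indexdef}, the following hold.
\begin{enumerate}
\item $I(\beta)$ has the same parity as the number of positive hyperbolic orbits in $\beta$.
\item There is an integer $d$ such that the homology of the complex has dimension one in the degrees $d,d+2,d+4,\dots$ and vanishes in all other degrees.
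\end{enumerate}
\end{them}

The first is \cite[Proposition 1.6]{H1}. The second is Taubes' relatively graded isomorphism between ECH and Seiberg--Witten Floer cohomology \cite{T2}, which holds for every contact structure, combined with the computation of the latter for $S^{3}$ in \cite{KM}.

Next we recall the classical linking form of $L=L(p,q)$. Let $K$ and $K'$ be disjoint $1$-cycles in $L$, and let $S$ be a $2$-chain with $\partial S=pK$. Then
\begin{equation}\label{linkingform}
\ell([K],[K'])=\frac{1}{p}\,S\cdot K'\in\mathbb{Q}/\mathbb{Z}
\end{equation}
depends only on the homology classes, and $\ell$ is a symmetric bilinear form on $H_{1}(L)\cong\mathbb{Z}/p\mathbb{Z}$.

The rest of this section is needed only for Theorem \ref{sphere}. Let $\lambda$ be a non-degenerate contact form on $S^{3}$. The bundle $\xi$ has a global symplectic trivialization, unique up to homotopy, and we write $\mu$ for the resulting Conley--Zehnder index. An orbit is good unless it is an even iterate of a simple negative hyperbolic orbit. Let $\mathcal{A}(\lambda)$ be the free graded commutative unital $\mathbb{Q}$-algebra on the good orbits, where $\gamma$ has degree $\mu(\gamma)-1$.

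\begin{them}\label{ch}
The algebra $\mathcal{A}(\lambda)$ has a differential of degree $-1$ whose homology, the contact homology, is as follows.
\begin{enumerate}
\item If $\xi$ is overtwisted, it is zero.
\item If $\xi$ is tight, it is isomorphic as a graded algebra to $\mathbb{Q}[x_{2},x_{4},x_{6},\dots]$, where $x_{2j}$ has degree $2j$.
\end{enumerate}
\end{them}

Contact homology was introduced in \cite{EGH}. Its construction, and the fact that it depends only on $\xi$, are established in \cite{P}. The first statement is the vanishing theorem of Eliashberg and Yau \cite{Y}. For the second, the tight contact structure on $S^{3}$ is unique up to contactomorphism \cite{E}, so one may compute on an irrational ellipsoid. There all orbits are good, and their indices in order of period are $3,5,7,\dots$.

\section{Proof of the results}

In the next two lemmas, $p$ is odd and $\lambda$ is a non-degenerate contact form on $L=L(p,q)$ whose simple orbits are all negative hyperbolic. Let $\rho:S^{3}\to L$ be the universal covering and put $\tilde{\lambda}=\rho^{*}\lambda$. Let $c\in H_{1}(L)$ be the Poincar\'e dual of $c_{1}(\xi)$.

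\begin{lem}\label{lift}
The form $\tilde{\lambda}$ is non-degenerate, and its simple orbits are all negative hyperbolic.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lift}]
The preimage of a simple orbit $\gamma$ of $\lambda$ consists of $p/r$ simple orbits, each covering $\gamma$ with degree $r$, for some divisor $r$ of $p$. Every simple orbit of $\tilde{\lambda}$ arises in this way. Its return map is conjugate to the $r$-th power of that of $\gamma$, and $r$ is odd.
\end{proof}

\begin{lem}\label{quadratic}
For every admissible orbit set $\alpha$ in $(L,\lambda)$,
\begin{equation}\label{key}
\frac{1}{p}\,I(\rho^{-1}(\alpha))=\ell([\alpha],[\alpha]+c)\quad\text{in }\mathbb{Q}/\mathbb{Z}.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{quadratic}]
Choose a trivialization $\tau$ of $\xi$ along $\alpha$, with push-off $\alpha^{\tau}$. Choose a generic section $s$ of $\xi$ over all of $L$ which is a non-zero constant along $\alpha$ with respect to $\tau$. Its zero set is an oriented link $C$, disjoint from $\alpha$, with $[C]=c$.

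Put $\beta=\rho^{-1}(\alpha)$ and let $\Sigma$ be a generic Seifert surface for $\beta$. We evaluate (\ref{index}) using the trivialization $\tilde{\tau}=\rho^{*}\tau$ and the section $\rho^{*}s$. This section vanishes along $\rho^{-1}(C)$, and the push-off of $\beta$ is $\rho^{-1}(\alpha^{\tau})$. Hence
\[
c_{\tilde{\tau}}(\beta)+Q_{\tilde{\tau}}(\beta)
=\Sigma\cdot\rho^{-1}(C)+\Sigma\cdot\rho^{-1}(\alpha^{\tau})
=(\rho_{*}\Sigma)\cdot(C+\alpha^{\tau}).
\]
Since $\partial(\rho_{*}\Sigma)=p\alpha$, formula (\ref{linkingform}) shows that this number divided by $p$ represents $\ell([\alpha],c+[\alpha])$.

It remains to see that the last term of (\ref{index}) is divisible by $p$. Over each $\gamma\in\alpha$ lie $p/r$ simple orbits of some degree $r$. By (\ref{iterate}), each has index $r\mu_{\tau}(\gamma)$ with respect to $\tilde{\tau}$, so together they contribute $p\mu_{\tau}(\gamma)$.
\end{proof}

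\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that all simple orbits of $(L,\lambda)$ are negative hyperbolic. By Lemma \ref{lift} and Theorem \ref{ech}(1), the ECH complex of $(S^{3},\tilde{\lambda})$ lies in even degrees, so its differential vanishes. By Theorem \ref{ech}(2), $I$ is then a bijection from the admissible orbit sets of $\tilde{\lambda}$ onto $\{d,d+2,d+4,\dots\}$.

Deck transformations preserve $\tilde{\lambda}$, and hence $I$. As $I$ is injective, they fix every admissible orbit set of $\tilde{\lambda}$. Each such set therefore equals $\rho^{-1}(\alpha)$ for an admissible orbit set $\alpha$ of $\lambda$. So by Lemma \ref{quadratic}, the function
\[
f:H_{1}(L)\to\mathbb{Q}/\mathbb{Z},\qquad f(x)=\ell(x,x+c),
\]
takes all the values $(d+2k)/p$ with $k\geq 0$. Since $p$ is odd, these are $p$ distinct elements of $\mathbb{Q}/\mathbb{Z}$. As $H_{1}(L)$ has $p$ elements, $f$ is injective.

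But $\ell$ is symmetric and bilinear, so $f(-x-c)=f(x)$. Thus $-x-c=x$ for every $x$. Taking $x=0$ gives $c=0$, and then $2x=0$ for every $x\in\mathbb{Z}/p\mathbb{Z}$. This is false for $p\geq 3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sphere}]
Suppose that all simple orbits of $(S^{3},\lambda)$ are negative hyperbolic. The good orbits are their odd iterates, and these have odd index by (\ref{iterate}). So $\mathcal{A}(\lambda)$ is a polynomial algebra lying in even degrees, and it equals its own homology. It is non-zero because it contains $1$. Theorem \ref{ch} now shows that $\xi$ is tight and that
\[
\mathcal{A}(\lambda)\cong\mathbb{Q}[x_{2},x_{4},x_{6},\dots]
\]
as graded algebras. The right side has only constants in degrees $\leq 0$, so every good orbit has positive degree. On each side, the quotient of the ideal of positive degree by its square has the generators as a basis. Hence $\mu$ is a bijection from the good orbits onto $\{3,5,7,\dots\}$.

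In particular, every simple orbit has index at least $3$. Since $3$ and $5$ are prime, (\ref{iterate}) shows that the good orbits $\gamma$ and $\delta$ with $\mu(\gamma)=3$ and $\mu(\delta)=5$ are simple. Then $\gamma^{5}$ and $\delta^{3}$ are two different good orbits of index $15$, a contradiction.
\end{proof}

\end{document}
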